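# One supermartingale gives the persistent hub in convex preferential attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin proved that a preferential attachment graph with a convex unbounded weight function almost surely has a vertex whose degree is maximal from some time on. We give a short proof of the full theorem, for any number of edges per vertex. One explicit nonnegative supermartingale is large whenever two vertices share a large maximal degree. Since it converges, there are only finitely many ties for the lead.

## 1. Introduction

### The theorem

Fix an integer $m\ge1$ and a function $f:\{m,m+1,\dots\}\to(0,\infty)$. Start with two vertices $v_0,v_1$ joined by $m$ edges. Vertices $v_2,v_3,\dots$ arrive in turn, and each sends $m$ edges, one at a time, to older vertices. Each edge chooses an older vertex $v$ with probability proportional to $f(\deg v)$. Degrees are updated after every edge.

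This is the model of [3], started after its first $m$ edges, which are forced. The Barabási–Albert model is the case $f(d)=d$.

**Theorem 1 (Galashin [3]).** *Let $f$ be convex and unbounded. Almost surely there is a vertex that, at all sufficiently large times, has strictly larger degree than every other vertex.*

Such a vertex is called a *persistent hub*. The function $f$ need not be monotone, and it may grow arbitrarily fast.

### Previous proofs

Galashin's proof has four parts.

1. A count of lattice paths, an extremal-path argument and Stirling's formula bound the probability that a new vertex catches the current leader.
2. A supermartingale shows that the maximal degree grows at least polynomially.
3. The Borel–Cantelli lemma shows that only finitely many vertices ever lead.
4. A coupling with Pólya's urn, together with the urn's Beta limit law, shows that two given vertices exchange the lead only finitely often.

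The argument is given for $m=1$ and then adapted to general $m$. Malyshkin and Paquette [7], Malyshkin [6] and Thörnblad [8] use the same scheme in related models. Thörnblad replaces the path count by a symmetry argument of Wallstrom, but still needs a growth estimate, Borel–Cantelli and a limit law.

Other work treats other classes of weights. Dereich and Mörters [2] introduced persistent hubs and found the criterion $\sum f(d)^{-2}<\infty$ in a model with conditionally independent edges. Banerjee and Bhamidi [1] proved that this condition suffices in the present model when $f$ is nondecreasing and grows at most linearly, with further results for trees. They use continuous-time embeddings and concentration inequalities. They assume $\sum 1/f(d)=\infty$ throughout, which excludes weights such as $f(d)=d^2$.

Iyer [4] obtained more general criteria for trees ($m=1$), including one for superlinear weights, in a study based on Crump–Mode–Jagers branching processes. He later showed that $\sum f(d)^{-2}<\infty$ alone is not sufficient [5].

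### What is new

We replace all four parts of Galashin's argument by one inequality for a single step of the process (Lemma 3). It treats all vertices and all $m$ at once. The proof needs no estimate of catch-up probabilities, growth rate for the maximal degree, coupling, limit law or continuous-time embedding. The only theorem it quotes is that a nonnegative supermartingale converges almost surely to a finite limit.

Two ingredients are borrowed, and we prove what we need of each. The comparison of a convex weight with an affine one (Lemma 2) is Galashin's idea. The function $h$ below is a classical martingale of Pólya's urn; see [9, Exercise E10.1]. The new ingredient is the potential (5), which is built from $h$ and detects ties for the lead directly.

Section 2 contains the whole proof. Section 3 gives two by-products, one of which is a quantitative form of Theorem 1.

## 2. Proof of Theorem 1

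Call a vertex *active* once it has sent all its edges; $v_0$ and $v_1$ are active from the start. An inactive vertex has degree less than $m$ and cannot be chosen, so we ignore it. From now on, "vertex" means "active vertex". A *leader* is a vertex of maximal degree.

In one step, an edge raises the degree of one vertex by $1$, and then at most one new vertex, of degree $m$, becomes active. We start the clock at $n=2$, so there are at most $n$ vertices at time $n$. Let $\mathcal F_n$ be the history up to time $n$.

### The use of convexity

**Lemma 2.** *There are integers $c\ge1$ and $k>m$ such that $r(d)=f(d)/(d-m+c)$ satisfies $r(d)\le r(D)$ whenever $m\le d\le D$ and $D\ge k$.*

*Proof.* Choose $k$ with $f(k)>f(m)$, and then choose $c$ so large that $r(k)>r(m)$. Let $D\ge k$ and $\lambda=\max\{r(m),r(D)\}$. The convex function $f(d)-\lambda(d-m+c)$ is nonpositive at $d=m$ and at $d=D$, hence also between them. So $r(d)\le\lambda$ for $m\le d\le D$. In particular $\lambda\ge r(k)>r(m)$, so $\lambda=r(D)$. ∎

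Define the *size* of $v$ to be $x_v=\deg v-m+c$. Each vertex starts with size $c$, and each edge adds $1$ to one size. Hence $\sum_v x_v\le(c+1)n$ at time $n$.

At time $n$, write

- $a=a_n$ for the largest size;
- $p_v$ for the conditional probability that the next edge chooses $v$;
- $q$ for the conditional probability that it chooses some leader.

Put $K=\max\{k-m+c,\ 5c+4\}$. The ratio $p_v/x_v$ is proportional to $r(\deg v)$, so by Lemma 2 it is largest at the leaders once $a\ge K$. Therefore, when $a\ge K$,

$$
\frac{p_v}{x_v}\le\frac qa\qquad\text{for every }v. \tag{1}
$$

Multiplying by $x_v$ and summing over $v$ gives

$$
\frac qa\ge\frac1{(c+1)n}. \tag{2}
$$

### The supermartingale

For positive integers $a,b$, let

$$
h(a,b)=\frac{(a+b-1)!}{2^{a+b}\,(a-1)!\,(b-1)!}.
$$

Directly from the definition,

$$
h(a+1,b)=\Bigl(1-\frac{a-b}{2a}\Bigr)h(a,b),\qquad
h(a,b+1)=\Bigl(1+\frac{a-b}{2b}\Bigr)h(a,b). \tag{3}
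$$

Thus $h(a+1,a+1)/h(a,a)=1+\frac1{2a}\ge\sqrt{(a+1)/a}$. Since $h(1,1)=1/4$, we obtain

$$
h(a,a)\ge\sqrt a/4. \tag{4}
$$

Let $\ell$ be any leader at time $n$, and define

$$
\Phi_n=S_n+n\,h(a,c),\qquad\text{where}\quad S_n=\sum_{v\ne\ell}h(a,x_v). \tag{5}
$$

The value does not depend on which leader is omitted.

For motivation only: $4h(a,b)$ is the density at $1/2$ of the limiting proportion in a Pólya urn started from $(a,b)$. So each term of $S_n$ measures how likely a vertex is to end up level with the leader. The term $n\,h(a,c)$ is a reserve that pays for the vertices yet to arrive.

**Lemma 3.** *On the event $\{a_n\ge K\}$ we have $\mathbb E[\Phi_{n+1}\mid\mathcal F_n]\le\Phi_n$.*

*Proof.* All expectations are conditional on $\mathcal F_n$. Let $a'$ and $S'$ be the largest size and the sum in (5) after the next edge is placed, but before any new vertex becomes active. A new vertex adds $h(a',c)$ to the sum, so

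$$
\Phi_{n+1}\le S'+(n+2)\,h(a',c). \tag{6}
$$

We first compute $S'-S_n$ from (3).

- If the edge chooses a vertex $v$ with $x_v<a$, then only the term of $v$ changes. It increases by $\frac{a-x_v}{2x_v}h(a,x_v)$.
- If the edge chooses a leader, take that leader to be the omitted one. Then each term $h(a,x_v)$ decreases by $\frac{a-x_v}{2a}h(a,x_v)$, which is zero when $x_v=a$.

Hence, by (1),

$$
\mathbb E S'-S_n=\sum_{v:\,x_v<a}\frac{a-x_v}{2}\,h(a,x_v)\Bigl(\frac{p_v}{x_v}-\frac qa\Bigr)\le0 .
$$

Next, $a'=a+1$ with probability $q$, and $a'=a$ otherwise. By (3), (2) and $a-c\ge4(c+1)$,

$$
\mathbb E\,h(a',c)=\Bigl(1-\frac qa\cdot\frac{a-c}{2}\Bigr)h(a,c)\le\Bigl(1-\frac2n\Bigr)h(a,c).
$$

Substitute both bounds into (6) and use $(n+2)(1-2/n)\le n$. ∎

### Conclusion

First, $a_n\to\infty$ almost surely. Indeed, if the maximal degree at time $n$ is $D$, then it increases at the next step with probability at least $\varepsilon_D/n$, where $\varepsilon_D=f(D)/\max_{m\le d\le D}f(d)>0$. Since $\prod_{n\ge N}(1-\varepsilon_D/n)=0$ for all $D$ and $N$, the maximal degree almost surely does not stay at any value forever.

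The sequence $a_n$ is nondecreasing, and each $\Phi_n$ takes finitely many values. By Lemma 3, for each fixed $N$ the process

$$
\bigl(\Phi_n\mathbf 1_{\{a_N\ge K\}}\bigr)_{n\ge N}
$$

is a nonnegative supermartingale, so it converges almost surely to a finite limit. Almost surely $a_N\ge K$ for some $N$. Hence $\sup_n\Phi_n<\infty$ almost surely.

If there are two leaders at time $n$, then $S_n$ contains the term $h(a_n,a_n)$, so $\Phi_n\ge\sqrt{a_n}/4$ by (4). Since $\Phi_n$ is bounded and $a_n\to\infty$, this happens only finitely often. Degrees grow by unit steps, so a unique leader cannot be overtaken without a tie. After the last tie, the leader is therefore unique and never changes. This proves Theorem 1. ∎

## 3. Two by-products

### A quantitative form

Here we also use the maximal inequality: a nonnegative supermartingale $(X_j)_{j\ge0}$ satisfies $\mathbb P(\sup_jX_j\ge\lambda)\le\mathbb EX_0/\lambda$ for every $\lambda>0$.

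**Theorem 4.** *Let $f$ be convex and unbounded. There is a constant $C=C(f,m)$ such that, for every $D\ge1$,*

$$
\mathbb P(\text{at some time there are two leaders of degree at least }D)\le C/\sqrt D .
$$

*Proof.* Let $\tau$ be the first time at which $a_n=K$. We first show that $\mathbb E\tau<\infty$.

Before time $\tau$ all degrees lie in a fixed finite set. So there is $\varepsilon>0$ such that $p_v\ge\varepsilon/n$ for every vertex $v$ whenever $n<\tau$. Fix an integer $L\ge4/\varepsilon$ and a deterministic time $N\ge3$ at which the first $L$ vertices are active. For $n\ge N$, let $Y_n$ be their total size, and put $Z_n=2^{-Y_n}\mathbf 1_{\{\tau>n\}}$.

On $\{\tau>n\}$ we have $Y_n\le LK$, and $Y_n$ increases at the next step with probability at least $4/n$. Thus $\mathbb EZ_{n+1}\le(1-2/n)\,\mathbb EZ_n$, and

$$
\mathbb P(\tau>n)\le2^{LK}\,\mathbb EZ_n\le2^{LK}\prod_{j=N}^{n-1}\Bigl(1-\frac2j\Bigr)=O(n^{-2}).
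$$

So $\mathbb E\tau<\infty$.

By (3), $h(K,b)\le h(K,K)$ for $b\le K$, and hence $\Phi_\tau\le2\tau\,h(K,K)$. By Lemma 3, $(\Phi_{\tau+j})_{j\ge0}$ is then an integrable nonnegative supermartingale.

Suppose $D-m+c\ge K$. A tie for the lead at degree at least $D$ can occur only at a time $n\ge\tau$, and it forces $\Phi_n\ge\sqrt{D-m+c}/4$. By the maximal inequality, the probability of such a tie is at most

$$
\frac{8\,h(K,K)\,\mathbb E\tau}{\sqrt{D-m+c}}.
$$

Enlarging $C$ covers the finitely many smaller values of $D$. ∎

### Other attachment rules

The proof of Theorem 1 used only two facts about the attachment rule: inequality (1) holds once $a_n$ exceeds a fixed threshold, and $a_n\to\infty$ almost surely. Every rule with these two properties therefore has a persistent hub.

For example, consider the max-choice trees of [6, 7]. Here $m=1$. At each step one samples $s$ vertices independently, with probabilities $\pi_v$ proportional to $\deg v+\beta$, where $\beta>-1$. The edge goes to a sampled vertex of largest degree.

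Take an integer $c\ge\beta+1$, so that $x_v=\deg v+c-1$. Let $\ell$ be a leader and $v$ a non-leader. The edge can go to $v$ only if $v$ is sampled and $\ell$ is not. It goes to a leader whenever $\ell$ is sampled exactly once. Hence

$$
p_v\le s\pi_v(1-\pi_\ell)^{s-1},\qquad q\ge s\pi_\ell(1-\pi_\ell)^{s-1}.
$$

It follows that $p_v\le q\,\pi_v/\pi_\ell\le q\,x_v/a$, which is (1). For leaders, (1) is trivial. Also $q\ge\pi_\ell\ge1/n$, so $a_n\to\infty$ almost surely. Both conclusions survive averaging over an independent random sample size $s\ge1$. This recovers the persistent hub results of [7] and [6, Proposition 1.2].
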